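# Planarity in the Euler–Plateau problem with elastic modulus: a sharp criterion for arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber, Pámpano and Toda proved that critical disks of the Euler–Plateau energy with non-zero elastic modulus are planar. We prove that every compact critical immersion is planar, whatever its topology, unless the parameters lie on one explicit hypersurface. For every choice of parameters on that hypersurface, we construct infinitely many embedded non-planar critical annuli and Möbius bands.

## 1. Introduction

Let $\Sigma$ be a compact connected surface with non-empty boundary, and let $X:\Sigma\to\mathbb R^3$ be an immersion of class $C^4$ up to the boundary. The Euler–Plateau energy with elastic modulus is
$$E[X]=\sigma\,\mathrm{Area}(X)+\eta\int_\Sigma K\,d\Sigma+\oint_{\partial\Sigma}(\alpha\kappa^2+\beta)\,ds ,$$
where $\sigma>0$, $\alpha\ge0$ and $\beta,\eta\in\mathbb R$. We always assume $\eta\neq0$.

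Along $\partial\Sigma$, let $T$ be the unit tangent, $n$ the outward conormal and $\nu$ a unit normal. With the sign conventions of [GPT], the geodesic curvature $k$, normal curvature $\kappa_n$ and geodesic torsion $\tau$ are defined by
$$T_s=kn+\kappa_n\nu,\qquad n_s=-kT+\tau\nu,\qquad \nu_s=-\kappa_nT-\tau n .$$
Thus the unit disk has $k=-1$.

Put $p=2\alpha k+\eta$. By [GPT, Theorem 2.5 and equations (13), (14)], $X$ is critical for $E$ exactly when $H=0$ on $\Sigma$ and, on $\partial\Sigma$,
$$\kappa_n=0,\qquad 2p_s\tau+p\tau_s=0, \tag{1}$$
$$p_{ss}-p\tau^2+\alpha k^3-\beta k+\sigma=0. \tag{2}$$
We call a minimal immersion satisfying (1) and (2) an *equilibrium*. This definition makes sense for every real $\sigma$. It does not depend on the signs of $T$ and $\nu$, so $\Sigma$ may be non-orientable.

An immersion is *planar* if its image lies in a plane. For a planar equilibrium $\tau=0$, and (2) says that the boundary curves are area-constrained elasticae.

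### Previously known results

The strongest planarity results I know are those of Gruber, Pámpano and Toda [GPT]. They prove that a critical immersion is planar in each of the following cases:

- $\Sigma$ is a disk (Theorem 4.1);
- $X$ is axially symmetric (Corollary 3.10);
- $\tau$ vanishes somewhere on a boundary component on which $p\not\equiv0$ (Theorem 3.9);
- $\alpha=0$ (Theorem 3.5).

They also show that a critical surface of genus zero is an annulus if $\tau$ has one strict sign on the whole boundary (Theorem 4.4). They note that $p\equiv0$ forces $8\sigma\alpha^2=\eta(\eta^2-4\alpha\beta)$ (Remark 3.4). Their non-planar examples are local, or live in $\mathbb R^3/\mathbb Z$, or have partly fixed boundary. Their results do not decide whether a compact non-planar critical surface exists in $\mathbb R^3$, even for annuli.

Palmer and Pámpano [PP] studied the same boundary equations with $\sigma=0$. Boutillier, Hauswirth and Rodríguez [BHR] recently constructed embedded minimal surfaces bounded by asymptotic arcs of constant curvature. Those arcs meet in cusps, so the surfaces are not equilibria in the above sense.

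### New results

Since the case $\alpha=0$ is settled, assume $\alpha>0$. Put $k_0=\eta/(2\alpha)$ and consider the condition
$$\eta>0\quad\text{and}\quad 8\sigma\alpha^2=\eta(\eta^2-4\alpha\beta). \tag{$*$}$$

**Theorem 1.** *Let $\alpha>0$, $\eta\ne0$ and $\sigma,\beta\in\mathbb R$, and let $\Sigma$ have arbitrary topology. A non-planar immersion $X:\Sigma\to\mathbb R^3$ is an equilibrium if and only if $(*)$ holds and*
$$H=0\ \text{ on }\Sigma,\qquad \kappa_n=0\ \text{ and }\ k=-k_0\ \text{ on all of }\partial\Sigma. \tag{3}$$

**Theorem 2.** *Let $k_0>0$. For every sufficiently large integer $N$ there is a compact, embedded, real-analytic surface $\Sigma_N\subset\mathbb R^3$ with $K<0$ that satisfies (3). It is an annulus for even $N$ and a Möbius band for odd $N$. Its total curvature is $-(2\pi\tanh y_*+o(1))N$, where $y_*>0$ solves $y_*\tanh y_*=1$.*

**Corollary 3.** *Let $\sigma,\alpha>0$ and $\eta\neq0$. If $(*)$ fails, every compact critical immersion of $E$ is planar and bounded by area-constrained elasticae. If $(*)$ holds, $E$ has infinitely many pairwise non-congruent, embedded, non-planar critical annuli.*

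So outside $(*)$, all the assumptions of [GPT] on topology, symmetry and torsion can be dropped. The exceptional set $(*)$ cannot be made smaller, even for embedded orientable surfaces.

To prove Theorem 1, we continue the boundary equations into the complex domain. If $p\not\equiv0$ on a boundary component, a holomorphic invariant of the surface develops singularities of one of two explicit types. We show that neither type is compatible with compactness of $\Sigma$. The surfaces of Theorem 2 are obtained by bending $N$ half-turns of a helicoid into a ring.

## 2. Proof of Theorem 1

If $(*)$ and (3) hold, then $p\equiv0$ and $\sigma=\alpha k_0^3-\beta k_0$, so (1) and (2) hold.

Conversely, let $X$ be a non-planar equilibrium. Passing to a double cover if necessary, we assume that $\Sigma$ is oriented.

### 2.1. Two kinds of boundary component

We use isothermal coordinates, defined on half-disks at the boundary. In these coordinates $X$ is $C^3$, and the conformal factor is positive and $C^2$, up to the boundary.

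Write the second fundamental form as $\operatorname{Im}q$, where $q$ is a holomorphic quadratic differential (a constant multiple of the Hopf differential). Since $\kappa_n=0$, $q$ is real along $\partial\Sigma$ and extends across it by Schwarz reflection. Since $X$ is not planar, $q\not\equiv0$. Hence the zero set $Z=\{K=0\}$ of $q$ is finite.

On $\partial\Sigma$ we have $K=-\tau^2$, so $\tau$ has finitely many zeros. By (1), $p^2\tau$ is constant on each boundary component. Each component is therefore of one of two kinds:

- a *thread*, on which $p\equiv0$, that is, $k\equiv-k_0$;
- an *elastic component*, on which $p^2\tau$ is a non-zero constant.

We will show that there are no elastic components.

First note that $p$ is not constant on an elastic component. Otherwise $k$ and $\tau\neq0$ would be constant, and so would the vector $\tau T+k\nu$. Its scalar product with $\oint T\,ds=0$ would then give $\tau\oint ds=0$.

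### 2.2. A holomorphic invariant

Let $w=x+iy$ be a holomorphic coordinate with $q=\pm dw^2$, and write the induced metric as $\rho^2|dw|^2$. Then $K=-\rho^{-4}$, and the Gauss equation reads
$$\rho\Delta\rho-|\nabla\rho|^2=4(\rho\rho_{w\bar w}-\rho_w\rho_{\bar w})=1 .$$
Differentiating in $w$ gives $\rho\rho_{ww\bar w}=\rho_{ww}\rho_{\bar w}$. Hence
$$V:=4\rho_{ww}/\rho$$
is holomorphic. Eliminating $\rho_{yy}$ by the Gauss equation gives
$$V=\frac{2\rho_{xx}}{\rho}-\frac{1+\rho_x^2+\rho_y^2}{\rho^2}-\frac{2i\rho_{xy}}{\rho}. \tag{4}$$
If a line $y=\text{const}$ is part of $\partial\Sigma$, then along it
$$\rho_y=k\rho^2\ \text{ if }\Sigma\text{ lies above it},\qquad \rho_y=-k\rho^2\ \text{ if }\Sigma\text{ lies below it}. \tag{5}$$

### 2.3. Analytic continuation from an elastic component

Write $S_h=\{w\in\mathbb C:|\operatorname{Im}w|<h\}$.

**Lemma 4.** *Let $P$ be a real polynomial of degree six with leading coefficient $-a^2/4$, where $a\neq0$. Let $r$ be a non-constant real periodic solution of*
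$$r''=\tfrac12P'(r),\qquad r'^2=P(r).$$
*Then there is $h\in(0,\infty)$ such that $r$ extends holomorphically to $S_h$ and is unbounded near at least one point of each boundary line of $S_h$. Near any such point $w_0$, the function $r$ is a convergent Laurent series in $t^{1/2}$, where $t=w-w_0$, and*
$$r^{-2}=\pm iat\,\bigl(1+O(|t|^{1/2})\bigr). \tag{6}$$

*Proof.* The function $r$ is analytic and periodic, so it extends to a maximal strip $S_h$ with $0<h\le\infty$.

Put $\widetilde P(\zeta)=\zeta^6P(1/\zeta)$, so that $\widetilde P(0)=-a^2/4$. Near $0$ define
$$F(\zeta)=\int_0^\zeta\frac{u\,du}{\sqrt{\widetilde P(u)}}=\frac{\zeta^2}{ia}+O(\zeta^3).$$
Then $F=\varphi^2$, where $\varphi$ maps a neighbourhood $U$ of $0$ biholomorphically onto a disk of some radius $\sqrt{\delta_0}$ centred at $0$.

Suppose that $w_1\in S_h$ and $1/r(w_1)\in U$. The function $\zeta=1/r$ satisfies $(\zeta\zeta')^2=\widetilde P(\zeta)$, so $F(1/r)$ has derivative $\pm1$ near $w_1$. Thus there is $w_*\in\mathbb C$, with $|w_1-w_*|=|F(1/r(w_1))|<\delta_0$, such that near $w_1$
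$$r(w)\cdot\varphi^{-1}\Bigl(\sqrt{\pm(w-w_*)}\Bigr)=1. \tag{7}$$
This identity continues along all paths that avoid $w_*$ in the convex set $\Omega=S_h\cap\{|w-w_*|<\delta_0\}$. If $w_*$ were in $S_h$, letting $w\to w_*$ would give $0=1$. Hence $w_*\notin S_h$, and (7) holds throughout $\Omega$.

If $h=\infty$, Liouville's theorem provides such a point $w_1$, and $w_*\notin S_h$ is absurd. So $h<\infty$.

If $r$ were bounded on $S_h$, then $r'$ would be bounded too. Cauchy's existence theorem for $r''=P'(r)/2$ would then extend $r$ to a wider strip. So $r$ is unbounded. By periodicity and $r(\bar w)=\overline{r(w)}$, it is unbounded near a point of each boundary line.

Finally, let $w_j\to w_0\in\partial S_h$ with $r(w_j)\to\infty$. Apply (7) starting from one $w_j$, with $j$ so large that $|w_0-w_*|<\delta_0$. Evaluating (7) along the sequence shows that $w_*=w_0$. Now (7) gives the Laurent expansion and (6). ∎

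**Lemma 5.** *Let $\Phi:\{0\le y<d\}\to\Sigma\setminus Z$ be holomorphic and periodic in $x$, with $\Phi^*q=\pm dw^2$. Suppose that $\Phi$ maps the real axis onto an elastic component. Define $\rho$ and $V$ by pulling back the metric. Then there are $h\in(0,\infty)$ and a holomorphic function $W$ on $S_h$ with the following properties.*

1. *$W=V$ for $0\le y<\min(d,h)$.*
2. *$W$ is unbounded near at least one point of each boundary line of $S_h$.*
3. *Near any such point $w_0$, $W$ is a convergent Laurent series in $(w-w_0)^{1/2}$ with leading term $\ell\,(w-w_0)^{-2}$, where*
$$\ell\in\{-3/4,\ 21/4\}.$$

*Proof.* Let $r(x)=\rho(x,0)$. Since $|\tau|=r^{-2}$ and $p^2\tau$ is a non-zero constant, there is a real constant $a\ne0$ with
$$p=2\alpha ar,\qquad k=ar-k_0 .$$
In particular, $r$ is not constant.

Equation (2) becomes $r_{ss}=r^{-3}+\frac12Q'(r)$, where $Q$ is a polynomial with
$$Q'(r)=-\frac{\alpha(ar-k_0)^3-\beta(ar-k_0)+\sigma}{\alpha a}.$$
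Its leading term is $-a^2r^4/4$. We choose its constant term so that $r_s^2=Q(r)-r^{-2}$. Since $ds=r\,dx$, we obtain
$$r_x^2=P(r),\qquad r_{xx}=\tfrac12P'(r),\qquad P(r):=r^2Q(r)-1 .$$
So Lemma 4 applies.

By (5), $\rho_y=ar^3-k_0r^2$ on the real axis. By (4), $V$ agrees there with
$$W:=Q(r)+rQ'(r)-r^2(ar-k_0)^2-2i(3ar-2k_0)r' ,$$
which is holomorphic on $S_h$. Property 1 follows by Schwarz reflection and the identity theorem.

Where $r$ is bounded, so are $r'$ and $W$. Near a point where $r$ is unbounded, (6) gives
$$W=-\tfrac94a^2r^4-3ia\,(r^2)'+O(|t|^{-3/2})=\Bigl(\tfrac94\pm3\Bigr)t^{-2}+O(|t|^{-3/2}).$$
This proves properties 2 and 3. ∎

### 2.4. There are no elastic components

Suppose that $C$ is an elastic component. The metric $|q|$ is flat on $\Sigma\setminus Z$, and the boundary is geodesic for it because $q$ is real there. In particular, $C$ is a closed $|q|$-geodesic disjoint from $Z$.

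Parametrize $C$ periodically by $|q|$-arclength $x$. Let $\Phi(x+iy)$ be the point reached at time $y$ along the inward unit-speed normal $|q|$-geodesic. Let $d\in(0,\infty]$ be maximal such that all these geodesics exist and avoid $Z\cup\partial\Sigma$ for $0<y<d$.

The map $\Phi$ is a local isometry from the Euclidean strip, and it is holomorphic for a suitable direction of $x$. Moreover $\Phi^*q=\pm dw^2$, since $\Phi^*q/dw^2$ is holomorphic, has modulus one and is real on the real axis. We do not need $\Phi$ to be injective.

Take $h$ and $W$ from Lemma 5. Since $V$ is holomorphic for $0<y<d$, properties 1 and 2 give $d\le h<\infty$. The map $\Phi$ is $1$-Lipschitz and $\Sigma$ is compact, so $\Phi$ extends continuously to the line $y=d$.

**Step 1: the image of the line $y=d$ avoids $Z$.**

Suppose that $\operatorname{Im}w_1=d$ and that $\Phi(w_1)$ is a zero of $q$ of order $j\ge1$, in the interior or on the boundary. Put $\mu=2/(j+2)\in(0,1)$ and $t=w-w_1$.

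There is a holomorphic coordinate $z$ centred at this zero in which $q=(d(z^{1/\mu}))^2$; see [S, §6]. At a boundary point we apply this to the reflected differential. On a small half-disk below $w_1$ we then have $z\circ\Phi=ct^\mu$ with $c\neq0$.

The induced metric is $\lambda^2|dz|^2$ with $\lambda$ positive and $C^2$. Therefore
$$\log\rho=\log\lambda(ct^\mu)+(\mu-1)\log|t|+\text{const}.$$
Since $V=4(\log\rho)_{ww}+4\bigl((\log\rho)_w\bigr)^2$, it follows that
$$t^2V\longrightarrow 2(1-\mu)+(1-\mu)^2\in(0,3)\qquad\text{as }t\to0.$$
But $V=W$ below $w_1$, so by Lemma 5 this limit is $0$, $-3/4$ or $21/4$. This is a contradiction.

**Step 2: the line $y=d$ covers a boundary component $C'$, and $d<h$.**

By Step 1, near each point of this line $\Phi$ is a Euclidean isometry into a flat chart of $|q|$. The image of the line is compact, by periodicity. If it missed $\partial\Sigma$, all the normal geodesics could be prolonged by a fixed amount, contradicting the maximality of $d$.

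A straight segment in a closed half-plane that meets the edge at an interior point of the segment lies in the edge. Hence the set of $x$ with $\Phi(x+id)\in\partial\Sigma$ is non-empty, open and closed. So the line covers a boundary component $C'$.

Consequently $V$ is continuous up to $y=d$. Property 2 of Lemma 5 then excludes $d=h$.

**Step 3: $C'$ is not elastic.**

Otherwise, apply Lemma 5 to $w\mapsto\Phi(id-w)$, whose invariant is $V(id-w)$. We obtain a holomorphic function on a strip $|y-d|<h'$ that is unbounded near a point of each boundary line of that strip. It agrees with $V=W$ just below $y=d$. Hence it agrees with $W$ on the whole intersection of the strips $|y|<h$ and $|y-d|<h'$.

It follows that no boundary line of either strip lies inside the other strip. Since the strips overlap, they coincide. This gives $d=0$, a contradiction.

**Step 4: $C'$ is not a thread.**

Otherwise, put $R(x)=\rho(x,d)$. By (5), $\rho_y=k_0R^2$ on $y=d$. Define
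$$W_+(z)=W(z+id),\qquad W_-(z)=\overline{W(\bar z+id)} .$$
Both functions are holomorphic on $S_{h-d}$. For real $z$, equation (4) gives
$$W_\pm=\frac{2R''}{R}-\frac{1+R'^2}{R^2}-k_0^2R^2\mp4ik_0R'. \tag{8}$$
In particular,
$$8ik_0R'=W_--W_+ . \tag{9}$$
Since $k_0\ne0$, (9) extends $R$ holomorphically to $S_{h-d}$. Equation (8) persists there as an identity of meromorphic functions.

Choose $w_0$ with $\operatorname{Im}w_0=h$ near which $W$ is unbounded. Put $z_0=w_0-id$ and $t=z-z_0$. Near $z_0$, the function $W_+$ is a convergent Laurent series in $t^{1/2}$ with leading term $\ell t^{-2}$. On the other hand, $W_-$ is holomorphic at $z_0$, because
$$\operatorname{Im}(\bar z_0+id)=2d-h\in(-h,h).$$

Integrate and differentiate (9) term by term. A logarithm may appear in $R$, but only at lower order. We find
$$ik_0R'\sim-\frac{\ell}{8t^2},\qquad ik_0R\sim\frac{\ell}{8t},\qquad \frac{R'}{R}\sim-\frac1t,\qquad \frac{R''}{R}\sim\frac2{t^2}.$$
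Now multiply the formula (8) for $W_-$ by $t^2$ and let $t\to0$. This gives
$$0=4-1+\frac{\ell^2}{64}-\frac{\ell}{2}=\frac{(\ell-8)(\ell-24)}{64},$$
which is false for $\ell\in\{-3/4,21/4\}$.

Steps 3 and 4 contradict the dichotomy of §2.1. Hence $\Sigma$ has no elastic component.

### 2.5. Conclusion

Every boundary component is a thread, which proves (3). Substituting $p=0$ and $k=-k_0$ in (2) gives $\sigma=\alpha k_0^3-\beta k_0$. This is the equation in $(*)$.

Finally, $\Delta_\Sigma|X|^2=4$ on $\Sigma$ and $T_s=-k_0n$ on $\partial\Sigma$. Therefore
$$2\,\mathrm{Area}(X)=\oint X\cdot n\,ds=-\frac1{k_0}\oint X\cdot T_s\,ds=\frac{\mathrm{Length}(\partial\Sigma)}{k_0}.$$
So $k_0>0$, that is, $\eta>0$. ∎

## 3. Proof of Theorem 2

By scaling, it suffices to construct the surfaces with $k$ equal to some negative constant on the whole boundary.

The construction uses two known ideas. The relation (13) below says that the conjugate surface has spherical curvature lines. This is the classical ansatz used by Wente [W], by Fernández, Hauswirth and Mira [FHM], and by Toro [T]. The last two papers construct minimal annuli that meet spheres orthogonally; the conjugate of such an annulus closes up only if its flux vanishes. Also, the central curve of our band is one of the closed elastic rods of constant torsion described by Calini and Ivey [CI], following Langer and Singer.

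I claim no novelty for the local solution or for the central curve. The point is that the conditions (3), the closing conditions and embeddedness can all be achieved together. The proof does not use any result of the papers just cited.

### 3.1. A solution of the Gauss equation

For small $\varepsilon>0$, define $\xi(x)$ and $f(y)$ by
$$\xi''=-\xi-2\xi^3,\qquad \xi(0)=0,\quad \xi'(0)=\varepsilon,$$
$$f''=f-2\varepsilon^2f^3,\qquad f(0)=0,\quad f'(0)=1 .$$
They satisfy
$$\xi'^2=\varepsilon^2-\xi^2-\xi^4,\qquad f'^2=1+f^2-\varepsilon^2f^4 .$$

Let $L$ be the first positive zero of $\xi$. It depends continuously on $\varepsilon$, and we have $\xi(x+L)=-\xi(x)$ and $|\xi|\le\varepsilon$. As $\varepsilon\to0$, we have $L\to\pi$, while $\xi/\varepsilon\to\sin x$ and $f\to\sinh y$ smoothly on compact sets.

From now on $|y|\le2$, so $f'>0$ for small $\varepsilon$. Put
$$\delta=\frac1L\int_0^L\xi^2\,dx,\qquad \gamma=\sqrt{1+2\delta},\qquad m=\delta+\varepsilon^2f^2,\qquad g=6\varepsilon^2f^2-1. \tag{10}$$
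Let $A(y)$ and $M(y)$ solve the linear system
$$M'=2f'A,\qquad f'A'-f''A=mM,\qquad A(0)=1,\quad M(0)=0. \tag{11}$$
Then $A$ is even, while $f$ and $M$ are odd. Define
$$\phi=\frac{\xi(x)}{1-f(y)\xi(x)},\qquad \rho=A+M\phi .$$
As $\varepsilon\to0$, we have $\gamma\to1$ and
$$A\to\cosh y,\qquad M\to y+\sinh y\cosh y,\qquad \rho\to\cosh y,$$
uniformly with all derivatives on $\mathbb R\times[-2,2]$. In particular, $\rho>0$ for small $\varepsilon$.

**Lemma 6.** *The function $\rho$ satisfies*
$$\rho\Delta\rho-|\nabla\rho|^2=\gamma^2, \tag{12}$$
$$M\rho_y=f'\rho^2+B,\qquad\text{where } B(y):=MA'-f'A^2 . \tag{13}$$

*Proof.* We have $\phi_y=f'\phi^2$, and hence $\rho_y=A'+2f'A\phi+Mf'\phi^2$. This is (13).

Next, $\phi_x=\xi'(1+f\phi)^2$ and $\xi=\phi/(1+f\phi)$. Therefore
$$\begin{aligned}
\phi_x^2&=\varepsilon^2(1+f\phi)^4-\phi^2(1+f\phi)^2-\phi^4\\
&=\varepsilon^2+4\varepsilon^2f\phi+g\phi^2-2f''\phi^3-f'^2\phi^4 .
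\end{aligned}$$
Differentiating this in $x$ and using $\phi_{yy}=f''\phi^2+2f'^2\phi^3$, we get
$$|\nabla\phi|^2=\varepsilon^2+4\varepsilon^2f\phi+g\phi^2-2f''\phi^3,\qquad \Delta\phi=2\varepsilon^2f+g\phi-2f''\phi^2 .$$
It follows that
$$\Delta\rho=(A''+2\varepsilon^2fM)+(M''+gM)\phi+2(M'f'-Mf'')\phi^2,$$
$$|\nabla\rho|^2=(A'+M'\phi)^2+2(A'+M'\phi)Mf'\phi^2+M^2|\nabla\phi|^2 .$$
In $\rho\Delta\rho-|\nabla\rho|^2$ the terms in $\phi^3$ cancel. What remains is $c_0+c_1\phi+c_2\phi^2$, with
$$\begin{aligned}
c_2&=M(M'-2f'A)'-M'(M'-2f'A),\\
c_1&=M(A''+gA-2\varepsilon^2fM)+AM''-2A'M',\\
c_0&=A(A''+2\varepsilon^2fM)-A'^2-\varepsilon^2M^2 .
\end{aligned}$$

By (11), $c_2=0$ and $AM''-2A'M'=-2mAM$. Differentiating the second equation in (11), and using $f'''=-gf'$, gives
$$A''+gA-2\varepsilon^2fM=2mA .$$
Hence $c_1=0$.

Put $Y=M-2fA$. The last displayed equation can be written as $A''=\gamma^2A+2\varepsilon^2fY$, so
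$$c_0=\gamma^2A^2-A'^2-\varepsilon^2Y^2 .$$
Since $Y'=-2fA'$, we get $c_0'=2A'(\gamma^2A-A''+2\varepsilon^2fY)=0$. At $y=0$ we have $A=1$ and $A'=Y=0$. Thus $c_0=\gamma^2$. ∎

Consider the fundamental forms
$$\mathrm I=\rho^2(dx^2+dy^2),\qquad \mathrm{II}=2\gamma\,dx\,dy .$$
Equation (12) is their Gauss equation, and the Codazzi equations hold because $\gamma$ is constant. By Bonnet's theorem they define a real-analytic minimal immersion $X:\mathbb R\times[-2,2]\to\mathbb R^3$, with $K=-\gamma^2\rho^{-4}<0$. All lines $y=\text{const}$ are asymptotic.

We normalize $X$ so that $X(0,0)=0$ and $(X_x,X_y,\nu)(0,0)$ is the standard basis $(E_1,E_2,E_3)$. By continuous dependence in the frame equations, as $\varepsilon\to0$ the map $X$ converges smoothly on compact sets to the embedded helicoid
$$X_0(x,y)=(x,\ \sinh y\cos x,\ \sinh y\sin x).$$

### 3.2. The boundary condition

As $\varepsilon\to0$, we have $B\to y\sinh y-\cosh y$. This limit is negative at $y=1$ and positive at $y=2$, and its only positive zero is $y_*$. So for small $\varepsilon$ the function $B$ has a zero $y_\varepsilon\in(1,2)$, and $y_\varepsilon\to y_*$.

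The function $B$ is even and $f'/M$ is odd. By (13) and (5), both boundary lines of the strip $|y|\le y_\varepsilon$ therefore have the same constant geodesic curvature
$$k=-f'(y_\varepsilon)/M(y_\varepsilon)<0 .$$

### 3.3. Closing the strip

Let $\iota(x,y)=(x+L,-y)$. Then $\phi\circ\iota=-\phi$ and $\rho\circ\iota=\rho$. The immersion $X\circ\iota$, with its oriented normal $-\nu\circ\iota$, has the same fundamental forms as $X$. Hence
$$X\circ\iota=\mathcal M\circ X$$
for an orientation-preserving rigid motion $\mathcal M(v)=\mathcal Rv+X(L,0)$. As $\varepsilon\to0$, $\mathcal M$ tends to the translation by $\pi E_1$.

**Lemma 7.** *For small $\varepsilon>0$, $\mathcal M$ is a rotation about a line. Its angle $\theta(\varepsilon)$ is positive, is continuous in $\varepsilon$, and tends to $0$ as $\varepsilon\to0$.*

*Proof.* On $y=0$ we have $\rho=1$ and $\rho_y=2\xi$. So the frame $e_1=X_x$, $e_2=X_y$, $\nu$ along this line satisfies
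$$e_1'=-2\xi e_2,\qquad e_2'=2\xi e_1+\gamma\nu,\qquad \nu'=-\gamma e_2 .$$
The vector
$$J=(\delta-\xi^2)e_1+\xi'e_2-\gamma\xi\nu$$
is constant, since $J'=\bigl(\xi''+2\xi^3+(\gamma^2-2\delta)\xi\bigr)e_2=0$. It equals $\delta E_1+\varepsilon E_2\ne0$.

We have $\mathcal RE_1=e_1(L)$, $\mathcal RE_2=-e_2(L)$ and $\xi'(L)=-\varepsilon$. Hence $\mathcal RJ=J$. By the choice of $\delta$ in (10),
$$J\cdot X(L,0)=\int_0^L(\delta-\xi^2)\,dx=0 .$$
Finally,
$$\frac{\mathcal RE_1-E_1}{\varepsilon}=-2\int_0^L\frac{\xi}{\varepsilon}\,e_2\,dx\ \longrightarrow\ -2\int_0^\pi\sin x\,(0,\cos x,\sin x)\,dx=-\pi E_3 .$$
So for small $\varepsilon>0$, $\mathcal R$ is a non-trivial rotation about $J$. The translation part of $\mathcal M$ is perpendicular to $J$, so $\mathcal M$ is a rotation about a line parallel to $J$. The remaining claims hold because $\mathcal R$ is continuous in $\varepsilon$ and tends to the identity. ∎

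By the intermediate value theorem, for every large $N$ there is $\varepsilon_N$ with $\theta(\varepsilon_N)=2\pi/N$, and we may take $\varepsilon_N\to0$. For $\varepsilon=\varepsilon_N$ we have $X\circ\iota^N=X$. So $X$ descends to the compact surface
$$\Sigma_N=\bigl(\mathbb R\times[-y_\varepsilon,y_\varepsilon]\bigr)/\langle\iota^N\rangle .$$
This is an annulus for even $N$ and a Möbius band for odd $N$. Its total curvature is
$$-\int_0^{NL}\!\!\int_{-y_\varepsilon}^{y_\varepsilon}\frac{\gamma^2}{\rho^2}\,dy\,dx=-\bigl(2\pi\tanh y_*+o(1)\bigr)N .$$

### 3.4. Embeddedness

Let $D$ be the distance from the origin to the axis of $\mathcal M$. Then $2D\sin(\theta/2)=|X(L,0)|\to\pi$, so $D\to\infty$ and $D\theta\to\pi$.

The image of $[0,L]\times[-2,2]$ stays in a fixed bounded set. For large $N$ it therefore avoids the axis, and by equivariance so does the image of the whole strip.

Let $\vartheta$ be the angle about the axis, chosen to vanish at the origin and to increase by $\theta$ under $\mathcal M$. Let $\Theta$ be the continuous lift of $\vartheta\circ X$ with $\Theta(0,0)=0$. The difference $\Theta\circ\iota-\Theta$ is constant, congruent to $\theta$ modulo $2\pi$, and small at $(0,0)$. Hence $\Theta\circ\iota=\Theta+\theta$.

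On bounded sets, $D\vartheta(v)=u\cdot v+O(1/D)$, where $u$ is the unit tangent at the origin to the circle of rotation through the origin. The vector $u$ makes the angle $\theta/2$ with the chord $X(L,0)$, so $u\to E_1$. Consequently
$$\frac L\theta\,\Theta(x,y)-x\longrightarrow0 \tag{14}$$
uniformly on $[0,L]\times[-2,2]$. The left side is $\iota$-invariant, so the convergence is uniform on the whole strip.

Now suppose that $X(P_1)=X(P_2)$. Then $\Theta(P_1)-\Theta(P_2)$ is a multiple of $2\pi=N\theta$. After applying a power of $\iota^N$ to $P_2$, we may assume that $\Theta(P_1)=\Theta(P_2)$. For large $N$, (14) shows that the $x$-coordinates of the two points differ by less than $1$.

After applying the same power of $\iota$ to both points, they lie in $[-1,5]\times[-2,2]$. On this rectangle $X$ is $C^1$-close to the embedding $X_0$, so it is injective there for large $N$. Hence $P_1=P_2$.

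Thus $X$ embeds $\Sigma_N$. Rescaling so that $k=-k_0$ completes the proof of Theorem 2. ∎

Corollary 3 follows from Theorems 1 and 2. The total curvature of $\Sigma_N$ tends to $-\infty$, so infinitely many of the annuli are pairwise non-congruent.

## 4. A consequence for the Euler–Helfrich energy

Palmer and Pámpano [PP] study an energy which, for zero spontaneous curvature, is
$$\mathcal E[X]=\int_\Sigma(a_0H^2+\eta K)\,d\Sigma+\oint_{\partial\Sigma}(\alpha\kappa^2+\beta)\,ds,\qquad a_0,\alpha>0 .$$
For $\eta\ne0$, they show in [PP, §3] that a minimal surface is critical for $\mathcal E$ exactly when (1) and (2) hold with $\sigma=0$.

**Corollary 8.** *Let $\eta\neq0$. Then $\mathcal E$ has a compact non-planar minimal critical surface if and only if $\eta>0$ and $\eta^2=4\alpha\beta$. In that case the annuli of Theorem 2 are absolute minimizers of $\mathcal E$ among all immersed annuli.*

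*Proof.* The first statement follows from Theorems 1 and 2 with $\sigma=0$. If $\eta^2=4\alpha\beta$, the Gauss–Bonnet formula $\int K\,d\Sigma=\oint k\,ds+2\pi\chi(\Sigma)$ gives
$$\mathcal E=a_0\int_\Sigma H^2\,d\Sigma+\alpha\oint_{\partial\Sigma}\bigl(\kappa_n^2+(k+k_0)^2\bigr)\,ds+2\pi\eta\,\chi(\Sigma).$$
On annuli this is non-negative, and it vanishes exactly when (3) holds. ∎

I do not classify all solutions of (3). In particular, I do not know whether non-planar solutions with $\chi(\Sigma)<0$ exist. Corollary 3 does not depend on the answer.
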